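\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\runin}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Two-sided Tail and Moment Estimates for $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L_p$ norm, $p\ge2$, of a canonical $U$-statistic of order 2 in i.i.d.\ variables is computed up to universal constants, for every kernel and every sample size. The same expression bounds generalized canonical $U$-statistics of order 2 from above, and gives a Bennett-type sharpening of the inequality of Gin\'e, Lata\l a and Zinn. For generalized decoupled $U$-statistics of any order, with arbitrary kernels, two-sided variational estimates of tails and moments are obtained.
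\end{abstract}

\maketitle

\section{Introduction}

For sums of independent random variables, the inequalities of Bernstein and Rosenthal have a definitive form. Lata\l a's (1997) formula gives the $L_p$ norm of the sum within constants that depend neither on $p$ nor on the distributions. The purpose of this article is to reach the same precision for $U$-statistics.

Gin\'e, Lata\l a and Zinn (2000) bounded the moments and tails of a canonical (completely degenerate) $U$-statistic of order 2 by means of four norms of its kernel. Houdr\'e and Reynaud-Bouret (2003) supplied explicit constants, Adamczak (2006) treated all orders, and Adamczak and Kutek (2024) treated multiple Poisson integrals. Bonnet and Gusakova (2024) obtained a logarithmic gain in the far tail for a class of Poisson $U$-statistics. These upper bounds cannot be reversed for every kernel. The two-sided estimates for general kernels in Klass and Nowicki (1997), and in Section 2 of Gin\'e, Lata\l a and Zinn (2000), have constants that grow with $p$. Two-sided estimates uniform in $p$ are known for multilinear forms under assumptions on the variables: Gaussian (Lata\l a, 2006), with log-concave tails (Lata\l a, 1999; Adamczak and Lata\l a, 2012), with log-convex tails (Kolesko and Lata\l a, 2015), and with regularly growing moments (Meller, 2019, for order 2, and 2026, for all orders).

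The first part of this article concerns generalized $U$-statistics of any order $m$. We show that their large deviations can always be produced, at essentially optimal cost, by changing the laws of the $m$ samples one after another, each time to a product law. This determines $\log\Pr\{U>t\}$ up to constants depending only on $m$, with no change in the level $t$ and no assumption on the kernels (Theorem \ref{tail}). It also determines the $L_p$ norms, $p\ge2$, up to a factor $K^m$ (Theorem \ref{mom}).

The second part contains the main result, a closed formula for order 2 (Theorem \ref{main} and Corollary \ref{iid}). It involves only operator norms of the kernel $h$ and of the powers $|h|^s$. It is an upper bound for all generalized canonical $U$-statistics. In the i.i.d.\ case it is also a lower bound, for all kernels, all sample sizes and all $p\ge2$. From it we deduce an exponential inequality (Theorem \ref{bennett}) that contains Theorem 3.3 of Gin\'e, Lata\l a and Zinn, and recovers the logarithmic factors which that theorem misses in their Poisson examples. For $m\ge3$, and for $m=2$ outside the i.i.d.\ case, we do not have a two-sided closed formula, only the variational estimates of the first part.

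Both parts rest on a change of measure. The idea of removing a supremum by averaging over shifted laws of small entropy comes from the PAC-Bayesian method, which was applied to chaoses, with Gaussian shifts, by Aden-Ali (2025) and Meller (2026). Here the law of the sample itself is changed, and only events of constant probability under the new law are used. This is why no regularity is needed. We work with decoupled statistics and return to ordinary ones at the end.

\section{Tail and moment estimates for any order}

Let $X^{(k)}=(X^{(k)}_1,\dots,X^{(k)}_n)$, $1\le k\le m$. All the variables $X_i^{(k)}$ are independent, take values in a measurable space $S$, and may have different laws. For measurable kernels $h_{\bf i}:S^m\to\mathbb R$ put
\begin{equation}
U=\sum_{{\bf i}\in\{1,\dots,n\}^m}h_{\bf i}\bigl(X^{(1)}_{i_1},\dots,X^{(m)}_{i_m}\bigr).
\end{equation}
The letters $K$ and $c$ denote positive constants, not always the same, which are universal unless they carry subscripts naming parameters. We write $a\lesssim b$ for $a\le Kb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The exponent conjugate to $p$ is $p'$, and $\varepsilon_i,\varepsilon_j'$ are independent Rademacher variables, independent of everything else.

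A {\it density} is a random variable $L\ge0$ with $EL=1$. It defines the probability $Q_L(F)=EL\one_F$, and its entropy is $H(L)=EL\log L$. Jensen's inequality, applied on an event $F$ and on its complement, gives the standard bound
\begin{equation}\label{ent}
Q_L(F)\log\frac1{\Pr(F)}\le H(L)+\log2 .
\end{equation}
A {\it product density} of $X^{(k)}$ has the form $\prod_iu_i(X_i^{(k)})$, each factor being a density. We call $L$ {\it layered} if $L=L^{(1)}\cdots L^{(m)}$, where $L^{(k)}$ is a measurable function of $X^{(1)},\dots,X^{(k)}$ which is a product density of $X^{(k)}$ for every value of the preceding samples. Thus, under $Q_L$, each sample has independent coordinates given the preceding ones. Let $\cL$ be the set of layered densities.

\runin{2.1. Tail probabilities.} We begin with sums, for which a capped exponential tilt suffices. Put $\phi(u)=u\log u-u+1\ge0$, so that a product density has entropy $\sum_iE\phi(u_i)$.

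\begin{lemma}\label{sum}
Let $X_1,\dots,X_n$ be independent and finitely valued, and let $T=\sum f_i(X_i)$, $p\ge1$, $0<\delta<1$. If $\Pr\{T>t\}\ge e^{-p}$, then there is a product density $L=\prod u_i(X_i)$ with
\[
\max_i\|u_i\|_\infty\le e^{K_\delta p},\qquad H(L)\le K_\delta p,\qquad Q_L\{T\le t\}\le\delta .
\]
\end{lemma}

\begin{proof}
Let $b=2p+2\log(16/\delta)$ and $\eta=8b/\delta$. Then $\eta\ge4p$ and, since $b\le e^{b/2}$, also $\eta e^{-b}\le e^{-p}/2$. For $\lambda\ge0$ define
\[
u_i=\min(e^{\lambda f_i-a_i},e^b),\qquad L=\prod u_i(X_i),\qquad a=\sum a_i,
\]
where $a_i$ is the unique number for which $Eu_i=1$. The entropy $H(L)$ is continuous in $\lambda$ and vanishes at $\lambda=0$. Let $t'$ be the smallest value of $T$ above $t$.

Suppose that $H(L)\le\eta$. As $\phi(e^b)\ge e^b$, we have $\sum_i\Pr\{u_i=e^b\}\le e^{-p}/2$. So with probability at least $e^{-2p}$ we have $T\ge t'$ and all $u_i<e^b$, and then $L\ge e^{\lambda t'-a}$. Since $EL=1$, it follows that $\lambda t'-a\le2p$. But $\log L\le\lambda T-a$ everywhere, hence
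\begin{equation}\label{cap}
\log L\le2p-\lambda(t'-t)\quad\text{on }\{T\le t\}.
\end{equation}
If $H(L)<\eta$ for every $\lambda$, the lemma follows by taking $\lambda$ large.

Otherwise choose $\lambda$ with $H(L)=\eta$. We use the inequality $u\log^2u\le(2+\log^+u)\phi(u)$. For $u=e^x$ it says that $e^{-x}\ge1-x+x^2/2$ if $x\le0$, and that $(2+x)e^{-x}\ge2-x$ if $x\ge0$. Under $Q_L$, the variable $\log L$ is a sum of independent terms. Its mean is $\eta$ and its variance is at most $\sum Eu_i\log^2u_i\le2b\eta$. By \eqref{cap} and Chebyshev's inequality,
\[
Q_L\{T\le t\}\le Q_L\{\log L\le\eta/2\}\le 8b/\eta=\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{tail}
For arbitrary measurable kernels and $t\in\mathbb R$ let
\[
I(t)=\inf\bigl\{H(L):\ L\in\cL,\ Q_L\{U>t\}\ge1/2\bigr\},
\]
with $\inf\emptyset=\infty$. Then
\begin{equation}
\tfrac14\exp\bigl(-2I(t)\bigr)\le\Pr\{U>t\}\le\exp\bigl(1-I(t)/K_m\bigr).
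\end{equation}
\end{theorem}

\begin{proof}
The left inequality follows from \eqref{ent}. For the right one, suppose first that the variables are finitely valued. We show by induction on $m$ that, if $p\ge1$, $0<\delta<1$ and $\Pr\{U>t\}\ge e^{-p}$, then some $L\in\cL$ satisfies
\begin{equation}\label{ind}
H(L)\le K_{m,\delta}\,p,\qquad Q_L\{U\le t\}\le\delta .
\end{equation}
Lemma \ref{sum} is the case $m=1$. For $m>1$ write $U=U(X,W)$, where $X=X^{(1)}$ and $W$ collects the other samples. Let $\kappa=K_{1,\delta/3}$, $R=3(2\kappa+1)/\delta$, and
\begin{align*}
G&=\bigl\{w:\Pr\{U(X,w)>t\}\ge e^{-2p}\bigr\},\\
F&=\bigl\{x:\Pr\{U(x,W)>t\}<e^{-(R+2)p}\bigr\}.
\end{align*}
Then $\Pr\{W\in G\}\ge e^{-p}-e^{-2p}\ge e^{-2p}$, while $\Pr\{U>t,X\in F\}\le e^{-(R+2)p}$. So there is $w\in G$ with
\[
\Pr\{U(X,w)>t,\ X\in F\}\le e^{-Rp}.
\]
The variable $U(X,w)$ is a sum of independent terms. Let $L^{(1)}$ be the density which Lemma \ref{sum} gives for it, with parameters $2p$ and $\delta/3$. By \eqref{ent},
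\[
Q_{L^{(1)}}\{X\in F\}\le\frac\delta3+\frac{2\kappa p+\log2}{Rp}\le\frac{2\delta}3 .
\]
For $x\notin F$, apply the induction hypothesis to $U(x,W)$, with parameters $(R+2)p$ and $\delta/3$, to get a layered density $L_x$ of $W$. For $x\in F$ let $L_x=1$. Then $L=L^{(1)}(X)L_X(W)$ is layered, $Q_L\{U\le t\}\le\delta$, and $H(L)\le H(L^{(1)})+\max_xH(L_x)$. This proves \eqref{ind}.

In the general case we may assume that $\Pr\{U>t\}=e^{1-p}$ with $1\le p<\infty$. Choose $\tau>0$ with $\Pr\{U>t+2\tau\}\ge2e^{-p}$, and let $0<\epsilon<e^{-p}$. Approximate the kernels in probability by kernels that are constant on products of cells of a finite partition of $S$. This gives a statistic $U'$ with $\Pr\{|U-U'|>\tau\}\le\epsilon$, so that $\Pr\{U'>t+\tau\}\ge e^{-p}$. Apply \eqref{ind} to this event with $\delta=1/4$. The entropy bound does not depend on $\epsilon$, so \eqref{ent} gives $Q_L\{|U-U'|>\tau\}\le1/4$ when $\epsilon$ is small. Hence $I(t)\le K_{m,1/4}\,p$, as required.
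\end{proof}

\runin{2.2. Moments.} By duality, $\|U\|_p$ is the supremum of $EL|U|/\|L\|_{p'}$ over all densities $L$. Up to a factor independent of $p$, layered densities are enough.

\begin{theorem}\label{mom}
If $p\ge2$ and the kernels are $p$-integrable, then
\begin{equation}\label{momeq}
\sup_{L\in\cL\cap L_{p'}}\frac{EL|U|}{\|L\|_{p'}}\le\|U\|_p\le K^m\sup_{L\in\cL\cap L_{p'}}\frac{EL|U|}{\|L\|_{p'}} .
\end{equation}
\end{theorem}

\begin{proof}
The left inequality is H\"older's. It shows that the supremum is a continuous seminorm on $L_p$, so we may assume that the variables are finitely valued.

We first note that a product density with $u_i\le e^{Kp}$ and $H(L)\le Kp$ has bounded $L_{p'}$ norm. Indeed, comparing second derivatives gives
\[
u^{p'}-1-p'(u-1)\le p'(p'-1)M^{p'-1}\phi(u),\qquad0\le u\le M,\quad M\ge1 .
\]
Since $p'-1\le2/p$, this yields $EL^{p'}\le\exp(4Ke^{2K})$. Fix a universal $K_0\ge e$ that bounds $\|L\|_{p'}$ for the densities produced by Lemma \ref{sum} with parameters $3p$ and $1/4$.

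With $X$ and $W$ as in the last proof ($W$ is constant if $m=1$), write $U=\sum_if_i(X_i,W)$ and $N(x)=\|U(x,W)\|_p$. Let $\Gamma$ be the supremum of $ELN(X)$ over product densities of $X$ with $\|L\|_{p'}\le K_0$. It is enough to prove that
\begin{equation}\label{step}
\|U\|_p\lesssim\Gamma .
\end{equation}
For then we can choose the first layer by \eqref{step}, the second by \eqref{step} applied to each $U(x,W)$, and so on. This gives $L\in\cL$ with $\|L\|_{p'}\le K_0^m$ and $EL|U|\ge K^{-m}\|U\|_p$.

Since $\|E_XU\|_p\le EN(X)\le\Gamma$, subtracting $E_XU$ from $U$ at most doubles $\Gamma$. So we may assume that $E_Xf_i=0$ for all $i$. Hoffmann-J\o rgensen's inequality (Ledoux and Talagrand, 1991, Proposition 6.8) states that independent symmetric $\xi_i$ satisfy
\[
E\Bigl|\sum\xi_i\Bigr|^p\le2\cdot3^p\bigl(t^p+E\max|\xi_i|^p\bigr)\quad\text{if}\quad\Pr\Bigl\{\Bigl|\sum\xi_i\Bigr|>t\Bigr\}\le\frac1{8\cdot3^{p}}.
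\]
Let $X'$ be an independent copy of $X$, and apply this to $f_i(X_i,w)-f_i(X_i',w)$. After integration in $w$ we get $\|U\|_p\lesssim\|\tau(W)\|_p+\sigma$, where
\[
\tau(w)=\inf\Bigl\{t\ge0:\Pr\{|U(X,w)|>t\}\le\frac1{16\cdot3^p}\Bigr\},\qquad\sigma^p=\sum_iE|f_i(X_i,W)|^p.
\]

If $\tau(w)>0$, one of the variables $\pm U(X,w)$ exceeds $\tau(w)/2$ with probability at least $e^{-3p}$. Take for it the density $L$ of Lemma \ref{sum} with $\delta=1/4$. By Markov's inequality, $Q_L\{N(X)>4\Gamma\}\le1/4$. Thus the event $\{|U(X,w)|>\tau(w)/2,\ N(X)\le4\Gamma\}$ has $Q_L$-probability at least $1/2$, and by \eqref{ent} its original probability is at least $K^{-p}$. Therefore
\[
\tau(w)^p\le K^pE|U(X,w)|^p\one_{\{N(X)\le4\Gamma\}}.
\]
The density, which depended on $w$, has disappeared. Integrating in $w$ gives
\[
E\tau(W)^p\le K^pEN(X)^p\one_{\{N(X)\le4\Gamma\}}\le(4K\Gamma)^p .
\]

It remains to show that $\sigma\lesssim\Gamma$, and we may take $\sigma=1$. Let $\|\cdot\|$ be the $L_p$ norm in $W$ alone, and put
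\[
F_i=\|f_i(X_i,\cdot)\|,\qquad v_i=(1\vee F_i)^{p-1},\qquad L=\prod_i\frac{v_i}{Ev_i},\qquad V=\Bigl(\sum F_i^p\Bigr)^{1/p}.
\]
We have $1\le\prod Ev_i\le\prod Ev_i^{p'}\le\prod(1+EF_i^p)\le e$. Hence $\|L\|_{p'}\le e$ and $L\ge e^{-1}\prod v_i\ge e^{-1}$. Symmetrization, Jensen's inequality in $X'$, and Khinchin's inequality give in turn
\begin{align*}
2\Gamma&\ge EL(X)L(X')\Bigl\|\sum\varepsilon_i\bigl(f_i(X_i,\cdot)-f_i(X_i',\cdot)\bigr)\Bigr\|\\
&\ge e^{-1}EL(X)\Bigl\|\sum\varepsilon_if_i(X_i,\cdot)\Bigr\|\gtrsim EV\prod v_i .
\end{align*}
Let $V_0=\sum F_i^p\one_{\{F_i\le1\}}$, so that $EV_0^2\le2$. If $EV_0\ge1/2$, the Paley--Zygmund inequality gives $EV\ge c$. If $EV_0<1/2$, then by independence and Jensen's inequality
\[
EV\prod v_i\ge E\max_iF_i^p\one_{\{F_i>1\}}\ge\sum_iE\frac{F_i^p\one_{\{F_i>1\}}}{1+\sum_{j\ne i}\one_{\{F_j>1\}}}\ge\frac14 .
\]
In both cases $\Gamma\ge c$, and \eqref{step} follows.
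\end{proof}

\runin{2.3. Relation to earlier results.} For sums of i.i.d.\ variables, Hahn and Klass (1997) determined the tail at a given level up to a fixed power, by truncation and an exponential bound. Klass and Nowicki (2007) estimated quantiles of sums of independent symmetric variables. Lemma \ref{sum} is a statement of the same kind. The passage to higher order is an averaging argument similar to dependent random choice (Fox and Sudakov, 2011). In the moment inequalities of Gin\'e, Lata\l a and Zinn for general $m$, the upper and lower bounds for $\|U\|_p$ are simpler than those in \eqref{momeq}, but they differ by a factor of order $(p/\log p)^m$.

Variational problems over product laws govern the tails of functions of low complexity (Chatterjee and Dembo, 2016). For general kernels the dependence between layers cannot be dropped. Let $U=\sum_{i\le n}\varepsilon_i\varepsilon_i'$. Under a law of entropy $H$ that keeps all $2n$ signs independent, $U$ has variance at most $n$ and, by Pinsker's inequality, mean at most $H$. So giving $\{U>2\sqrt n\}$ probability $1/2$ in this way requires $H\ge\sqrt n$, although $\Pr\{U>2\sqrt n\}$ has a positive limit.

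\section{A closed formula and an exponential inequality for $m=2$}

Now let $U=\sum_{i,j\le n}h_{i,j}(X_i,Y_j)$, where $X_i=X_i^{(1)}$ and $Y_j=X_j^{(2)}$. The kernels are assumed canonical: the integral of $h_{i,j}(X_i,Y_j)$ in either variable vanishes a.s. By the {\it i.i.d.\ case} we mean that the $X_i$ have a common law, the $Y_j$ have a common law, and $h_{i,j}$ does not depend on $(i,j)$.

We shall use Lata\l a's (1997) estimate for i.i.d.\ sums. Let $\lambda$ be a measure of integer mass $k\ge1$, and let $\eta_1,\dots,\eta_k$ be independent with law $\lambda/k$. Then, for $a\ge2$,
\begin{equation}\label{lat}
\Bigl\|\sum_{j\le k}\varepsilon_jf(\eta_j)\Bigr\|_a\asymp\sup\Bigl\{\frac{a^{1-1/s}}s\|f\|_{L_s(\lambda)}:\ 2\vee\frac ak\le s\le a\Bigr\},
\end{equation}
and, for $f\ge0$ and $a\ge1$,
\begin{equation}\label{latpos}
\Bigl\|\sum_{j\le k}f(\eta_j)\Bigr\|_a\asymp\sup\Bigl\{\frac{a^{1-1/s}}s\|f\|_{L_s(\lambda)}:\ 1\vee\frac ak\le s\le a\Bigr\}.
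\end{equation}
The function $a^{-1/s}\|f\|_s$ is log-convex in $1/s$. So, at the cost of a factor 2, we may restrict $s$ in \eqref{lat} to the {\it grid} formed by $a$ and the points $2^l(2\vee a/k)<a$, $l=0,1,\dots$. The grid has at most $a$ points, so a maximum over it commutes with an $L_a$ norm up to the factor $a^{1/a}\le2$. Also, $\sum2^{-s}\le1$ over the grid.

To state the result, define two measures of mass $n$ on $\{1,\dots,n\}\times S$, and one kernel, by
\[
\mu=\sum_i{\rm Law}(i,X_i),\qquad\nu=\sum_j{\rm Law}(j,Y_j),\qquad h\bigl((i,x),(j,y)\bigr)=h_{i,j}(x,y).
\]
For a kernel $g$ and $1\le q,r\le\infty$ let
\[
\|g\|_{q,r}=\sup\Bigl\{\iint g(x,y)f_1(x)f_2(y)\,d\mu(x)\,d\nu(y):\ \|f_1\|_{L_{q'}(\mu)},\|f_2\|_{L_{r'}(\nu)}\le1\Bigr\}.
\]
This is the norm of the integral operator with kernel $g$ from $L_{r'}(\nu)$ to $L_q(\mu)$. Given $p\ge2$, put $J=[2\vee p/n,\,p]$, and call a triple of real numbers $(q,r,s)$ {\it admissible} if
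\begin{equation}\label{adm}
q,r\in J,\qquad2\vee\frac{qr}p\le s\le q\wedge r .
\end{equation}
Define
\begin{align}
C_p&=\sup_{(q,r,s)\ {\rm admissible}}\ \frac{p^{1-1/q-1/r}}s\Bigl(\frac p{qr}\,\bigl\||h|^s\bigr\|_{q/s,\,r/s}\Bigr)^{1/s},\label{Cp}\\
D_p&=\sup_{q,r\in J}\ \frac{p^{2-1/q-1/r}}{qr}\,\|h\|_{q,r}.\label{Dp}
\end{align}
For $q=r=s=2$ these expressions are, up to constants, $\sqrt p\,\|h\|_2$ and $p\|h\|_{2,2}$, the two terms that describe Gaussian chaos.

\begin{theorem}\label{main}
There is a universal constant $K$ such that, for all $n\ge1$, all $p\ge2$ and all $p$-integrable canonical kernels,
\begin{equation}\label{upper}
\|U\|_p\le K(C_p+D_p).
\end{equation}
In the i.i.d.\ case, moreover,
\begin{equation}\label{lower}
\|U\|_p\ge K^{-1}(C_p+D_p).
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1. Reduction to identically distributed variables.} Let $\xi_i$ and $\zeta_j$, $i,j\le n$, be independent with laws $\mu/n$ and $\nu/n$ respectively, and let
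\[
Z=\sum_{i,j\le n}\varepsilon_i\varepsilon_j'h(\xi_i,\zeta_j).
\]
By symmetrization in each sample, $\|U\|_p\asymp\|\sum\varepsilon_i\varepsilon_j'h_{i,j}(X_i,Y_j)\|_p$. In the i.i.d.\ case the last sum has the law of $Z$.

In general, call the first coordinate of $\xi_i$ its label, and delete from a sum $\sum\varepsilon_if(\xi_i)$ every term whose label has occurred before. This does not increase the $L_p$ norm. What remains has the law of $\sum\delta_i\varepsilon_if(i,X_i)$, where $\delta_i$ indicates that the label $i$ occurs, and $(\delta_i)$ is independent of $(\varepsilon_i,X_i)$. Since $E\delta_i=1-(1-1/n)^n\ge1/2$, Jensen's inequality gives
\[
\Bigl\|\sum\varepsilon_if(i,X_i)\Bigr\|_p\le2\Bigl\|\sum\varepsilon_if(\xi_i)\Bigr\|_p .
\]
Using this conditionally in each sample, we get $\|U\|_p\lesssim\|Z\|_p$. So it suffices to prove that $\|Z\|_p\asymp C_p+D_p$.

Let $E_1$ and $E_2$ denote integration in $(\varepsilon_i,\xi_i)$ and in $(\varepsilon_j',\zeta_j)$. Put $w_q=p^{1-1/q}/q$ and
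\[
N(f)=\Bigl\|\sum_i\varepsilon_if(\xi_i)\Bigr\|_p\asymp\sup_{q\in J}w_q\|f\|_{L_q(\mu)},\qquad\Phi=\sum_j\varepsilon_j'h(\cdot,\zeta_j).
\]
Then $E_1|Z|^p=N(\Phi)^p$.

\runin{Step 2. A family of densities.} Consider the pairs $(r,g)$ such that
\begin{equation}\label{class}
r\in J,\qquad|g|\le8^r,\qquad\|g\|_{L_{r'}(\nu)}\le w_r .
\end{equation}
Let $g_1=g\one_{\{|g|>1\}}$, $g_0=g-g_1$ and $\theta=n^{-1}\int|g_1|\,d\nu$. Since $1<r'\le2$ and $\int|g|^{r'}d\nu\le p/r$, we have $\int g_0^2\,d\nu\le p$ and $n\theta\le p/r\le n$. Hence
\[
u_0(\varepsilon,y)=1+\varepsilon g_0(y),\qquad u_1(\varepsilon,y)=1-\theta+|g_1(y)|+\varepsilon g_1(y)
\]
are densities for the law of $(\varepsilon_j',\zeta_j)$. Let $u=(u_0+u_1)/2$ and $L_g=\prod_ju(\varepsilon_j',\zeta_j)$, and write $Q_g$, $E_g$ for the corresponding probability and expectation in the second sample.

We have $nEu_0\log u_0\le\int g_0^2\,d\nu\le p$. Also $u_1\le1$ where $g_1=0$, and $u_1\le3|g_1|\le e^{3r}$ elsewhere, so $nEu_1\log u_1\le9rn\theta\le9p$. By convexity,
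\begin{equation}\label{Hg}
H(L_g)\le5p .
\end{equation}
Under $Q_g$ the pairs $(\varepsilon_j',\zeta_j)$ are i.i.d., and
\begin{equation}\label{Qg}
E_g\sum_j\varepsilon_j'f(\zeta_j)=\frac12\int fg\,d\nu,\qquad{\rm Law}(\zeta_j)=\Bigl(1-\frac\theta2+\frac{|g_1|}2\Bigr)\frac\nu n .
\end{equation}
Let $\Gamma$ be the supremum of $E_gN(\Phi)$ over the pairs \eqref{class}.

\runin{Step 3. We show that $\|Z\|_p\lesssim\Gamma+C_p$.} Fix the first sample and put
\[
f=\sum_i\varepsilon_ih(\xi_i,\cdot),\qquad M=\max_{r\in J}w_r\|f\|_{L_r(\nu)} .
\]
Then $Z=\sum_j\varepsilon_j'f(\zeta_j)$, and $(E_2|Z|^p)^{1/p}\asymp M$ by \eqref{lat}. Suppose that $M>2\|f\|_p$. Let $r$ attain the maximum and let $\tau=rM/p\le M$, so that $\int|f/\tau|^rd\nu=p$. We claim that
\begin{equation}\label{bulk}
\int_{\{|f|>8\tau\}}|f/\tau|^rd\nu\le p/2 .
\end{equation}
If $2r\le p$, then $w_{2r}\|f\|_{2r}\le M$ gives $\int|f/\tau|^{2r}d\nu\le4^rp$, so the integral in \eqref{bulk} is at most $2^{-r}p$. If $2r>p$, then $\|f\|_p<\tau$, so it is at most $\int|f/\tau|^pd\nu\le1$. This proves the claim.

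Take $g=r^{-1}\operatorname{sgn}(f)\,|f/\tau|^{r-1}\one_{\{|f|\le8\tau\}}$. The pair $(r,g)$ satisfies \eqref{class}, and $M/2\le\int fg\,d\nu\le M$ by \eqref{bulk}. By \eqref{Qg}, the mean of $Z$ under $Q_g$ lies in $[M/4,M/2]$, and its variance is at most
\[
\int f^2(1+|g|)\,d\nu\le E_2Z^2+8\tau M\lesssim M^2 .
\]
The Paley--Zygmund inequality gives $Q_g\{|Z|\ge M/8\}\ge c_0$, with $c_0>0$ universal. Let $F=\{N(\Phi)\le2\Gamma/c_0\}$, an event that depends only on the second sample. By Markov's inequality, $Q_g(F^c)\le c_0/2$. So \eqref{ent} and \eqref{Hg} show that $\{|Z|\ge M/8\}\cap F$ has probability at least $K^{-p}$ under the original law of the second sample. Whether or not $M>2\|f\|_p$, we conclude that
\[
M^p\le K^pE_2|Z|^p\one_F+2^p\|f\|_p^p .
\]
Integrate over the first sample. Since $E|Z|^p\one_F=E_2N(\Phi)^p\one_F\le(2\Gamma/c_0)^p$, we obtain
\[
\|Z\|_p\lesssim\Gamma+\Bigl(\int N(h(\cdot,y))^p\,d\nu(y)\Bigr)^{1/p}.
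\]
By \eqref{lat} and the grid, the last term is at most $K\sup_{q\in J}w_q\||h|^q\|_{1,p/q}^{1/q}$. This is at most $KC_p$, because the triples $(q,p,q)$ are admissible.

\runin{Step 4. We show that $\Gamma\lesssim C_p+D_p$.} Fix a pair \eqref{class}. By \eqref{Qg},
\[
N(E_g\Phi)\lesssim\sup_{q\in J}w_qw_r\|h\|_{q,r}\le D_p .
\]
By symmetrization, $E_gN(\Phi-E_g\Phi)\le2E_gN(\sum_j\varepsilon_j''h(\cdot,\zeta_j))$, with new independent signs $\varepsilon_j''$. For $\lambda$, $k$ and $\eta_j$ as in \eqref{lat} put
\[
\Phi_\lambda=\sum_{j\le k}\varepsilon_j''h(\cdot,\eta_j),\qquad\Psi(\lambda)=EN(\Phi_\lambda).
\]
Take $k=\lfloor p/r\rfloor$, so that $1\le k\le n$ and $k\ge n\theta/2$. The measure $\lambda=(|g_1|/2+k/n-\theta/2)\nu$ has mass $k$, and by \eqref{Qg} the law of $\zeta_j$ under $Q_g$ is the mixture
\[
\Bigl(1-\frac kn\Bigr)\frac\nu n+\frac kn\cdot\frac\lambda k .
\]
Condition on the set of indices drawn from $\lambda/k$. If it has $b$ elements, the triangle and Jensen inequalities bound the conditional mean of $N(\sum_j\varepsilon_j''h(\cdot,\zeta_j))$ by $\Psi(\nu)+\lceil b/k\rceil\Psi(\lambda)$. Since $Eb=k$, we get
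\[
E_gN(\Phi)\lesssim D_p+\Psi(\nu)+\Psi(\lambda).
\]

It now suffices to prove that $\Psi(\lambda)\lesssim C_p$ whenever
\[
\lambda=v\nu\ \text{ has integer mass }\ 1\le k\le p/r,\qquad0\le v\le8^r,\qquad p/n\le r\le p .
\]
This covers $\lambda=\nu$ as well, with $r=p/n$. Let $\Lambda=\sup_{q\in J}w_q(E\|\Phi_\lambda\|_q^q)^{1/q}$. With $q$ running over the grid, the inequality $x\le1+x^q$ gives
\[
E\max_q\frac{w_q\|\Phi_\lambda\|_q}{2\Lambda}\le1+\sum_q2^{-q}\le2 .
\]
Hence $\Psi(\lambda)\lesssim\Lambda$. For fixed $q\in J$, Fubini's theorem, \eqref{lat} with $a=q$, and the grid give
\begin{equation}\label{fub}
w_q\bigl(E\|\Phi_\lambda\|_q^q\bigr)^{1/q}\lesssim\sup_{2\vee q/k\le s\le q}\frac{p^{1-1/q}}{s\,q^{1/s}}\Bigl\|\int|h(\cdot,y)|^sv(y)\,d\nu(y)\Bigr\|_{L_{q/s}(\mu)}^{1/s}.
\end{equation}
For $s$ in this range let $\rho=r\vee s\in J$. The triple $(q,\rho,s)$ is admissible, since $qr/p\le q/k\le s$ and $qs/p\le s$. Moreover,
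\[
\|v\|_{(\rho/s)'}^{1/s}\le\|v\|_\infty^{1/\rho}\,k^{1/s-1/\rho}\le8(p/\rho)^{1/s-1/\rho}\le16\,p^{-1/\rho}(p/\rho)^{1/s}.
\]
In the middle inequality we used that either $\rho=s$ or $k\le p/\rho$. The $L_{q/s}$ norm in \eqref{fub} is at most $\||h|^s\|_{q/s,\rho/s}\|v\|_{(\rho/s)'}$. So the expression under the supremum in \eqref{fub} is at most 16 times the term of \eqref{Cp} for $(q,\rho,s)$. Together with Step 3, this proves that $\|Z\|_p\lesssim C_p+D_p$.

\runin{Step 5. The lower bound.} For $q,r\in J$ and $\|f_1\|_{q'}\le1$, two applications of \eqref{lat} give
\begin{equation}\label{low1}
\|Z\|_p\gtrsim w_q\bigl\|\,\|\Phi\|_{L_q(\mu)}\bigr\|_p\ge w_q\Bigl\|\int\Phi f_1\,d\mu\Bigr\|_p\gtrsim w_qw_r\Bigl\|\int h(x,\cdot)f_1(x)\,d\mu(x)\Bigr\|_{L_r(\nu)}.
\end{equation}
Hence $\|Z\|_p\gtrsim D_p$.

Now let $(q,r,s)$ be admissible and put
\[
d=\lfloor q/s\rfloor,\qquad k=\lfloor n/d\rfloor,\qquad a=\frac p{sd},\qquad b=\frac q{sd},\qquad\rho=\frac rs .
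\]
By \eqref{adm}, $1\le d\le p/r\le n$ and $a\ge p/q\ge\rho\ge1$. Also $b\ge1$, $k\ge n/(2d)$ and $\rho k\ge a/2$. Choose disjoint blocks $G_1,\dots,G_d\subset\{1,\dots,n\}$ of size $k$, and let
\[
R_l(x)=\sum_{j\in G_l}|h(x,\zeta_j)|^s .
\]

Fix $x$ and the $\zeta_j$. We bound the Rademacher sum $\Phi(x)$ from below by blocks, as in Montgomery-Smith (1990). Indices outside the blocks may be discarded by Jensen's inequality. Given their absolute values, the $d$ block sums are all nonnegative with probability at least $2^{-d}\ge2^{-q}$. So Khinchin's inequality and the inequality of the means give
\[
\bigl(E_{\varepsilon'}|\Phi(x)|^q\bigr)^{1/q}\gtrsim\sum_{l\le d}R_l(x)^{1/s}\ge d\prod_{l\le d}R_l(x)^{1/(sd)} .
\]
Since $p\ge q$, the first inequality in \eqref{low1} now yields
\begin{equation}\label{low2}
\|Z\|_p\gtrsim w_q\,d\,\Bigl\|\,\bigl\|R_1\cdots R_d\bigr\|_{L_b(\mu)}\Bigr\|_a^{1/(sd)} .
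\end{equation}

Apply \eqref{latpos} to one block, with $\lambda=(k/n)\nu$ and moment of order $a\wedge\rho k\in[a/2,a]$. The exponent $\rho$ is in the allowed range. As $a/\rho\ge p/(qr)$ and $ad\le p$, we get for every $\varphi\ge0$
\begin{equation}\label{low3}
\Bigl\|\sum_{j\in G_l}\varphi(\zeta_j)\Bigr\|_a\ge c\,\frac a\rho\,(ad)^{-1/\rho}\|\varphi\|_{L_\rho(\nu)}\ge\kappa\|\varphi\|_{L_\rho(\nu)},\qquad\kappa=c\,\frac p{qr}\,p^{-s/r}.
\end{equation}
Let $f,g\ge0$ satisfy $\|f\|_{L_{b'}(\mu)}\le1$ and $\|g\|_{L_{\rho'}(\nu)}\le1$, and put $\psi=\int|h(\cdot,y)|^sg(y)\,d\nu(y)$. When the other blocks are fixed, $\int fR_1\cdots R_d\,d\mu$ is a sum over $G_l$ of the type in \eqref{low3}. Since $\|\varphi\|_\rho\ge\int\varphi g\,d\nu$, replacing $R_l$ by $\kappa\psi$ does not increase its $L_a$ norm. Doing this for $l=1,\dots,d$ in turn, we obtain
\[
\Bigl\|\,\|R_1\cdots R_d\|_{L_b(\mu)}\Bigr\|_a\ge\Bigl\|\int fR_1\cdots R_d\,d\mu\Bigr\|_a\ge\kappa^d\int f\psi^d\,d\mu .
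\]
The supremum of the last integral over $f$ is $\|\psi\|_{q/s}^d$, and the supremum of this over $g$ is $\||h|^s\|_{q/s,r/s}^d$. Since $d\ge q/(2s)$, \eqref{low2} becomes
\[
\|Z\|_p\gtrsim\frac{p^{1-1/q}}s\Bigl(\kappa\,\bigl\||h|^s\bigr\|_{q/s,r/s}\Bigr)^{1/s}.
\]
Up to the factor $c^{1/s}$ this is the term of \eqref{Cp} for $(q,r,s)$. Hence $\|Z\|_p\gtrsim C_p$, and the proof is complete.
\end{proof}

For bounded kernels, the four parameters of Gin\'e, Lata\l a and Zinn are
\begin{gather*}
A=\|h\|_\infty,\qquad B^2=\Bigl\|\int h^2d\mu\Bigr\|_\infty\vee\Bigl\|\int h^2d\nu\Bigr\|_\infty,\\
C^2=\iint h^2\,d\mu\,d\nu,\qquad D=\|h\|_{2,2}.
\end{gather*}
Put $\alpha=p^2A$, $\beta=p^{3/2}B$ and $\gamma=\sqrt p\,C+pD$. Their Theorem 3.3 states that $\|U\|_p\lesssim\alpha+\beta+\gamma$. Equivalently, $\Pr\{|U|\ge t\}\le K\exp(-\min(u_1,v_B,v_A)/K)$, where
\[
u_1=\frac{t^2}{C^2}\wedge\frac tD,\qquad v_B=\Bigl(\frac tB\Bigr)^{2/3},\qquad v_A=\Bigl(\frac tA\Bigr)^{1/2}.
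\]
Theorem \ref{main} gives more, even in terms of these parameters alone.

\begin{theorem}\label{bennett}
For bounded canonical kernels, not all zero, and all $p\ge2$,
\begin{equation}\label{interp}
\|U\|_p\le K\sup_{0\le y\le x\le1}xy\,\gamma^y\beta^{x-y}\alpha^{1-x}.
\end{equation}
Consequently, for all $t>0$,
\begin{equation}\label{ben}
\Pr\{|U|\ge t\}\le Ke^{-u_3/K},
\end{equation}
where
\[
u_2=u_1\wedge v_B\log^{2/3}\Bigl(e+\frac{u_1}{v_B}\Bigr),\qquad u_3=u_2\wedge v_A\log\Bigl(e+\frac{u_2}{v_A}\Bigr).
\]
\end{theorem}

\begin{proof}
By symmetry it is enough to estimate the terms of \eqref{Cp} and \eqref{Dp} with $q\le r$. Put $x=2/q$ and $y=2/r$. At the index pairs $(2,2)$, $(2,\infty)$, $(\infty,\infty)$ the norms of $h$ are at most $D$, $B$, $A$. At $(1,1)$, $(1,\infty)$, $(\infty,\infty)$ the norms of $|h|^s$ are at most $A^{s-2}C^2$, $A^{s-2}B^2$, $A^s$. These bounds also hold for complex scalars, so the Riesz--Thorin theorem gives
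\begin{equation}\label{RT}
\|h\|_{q,r}\le D^yB^{x-y}A^{1-x},\qquad\bigl\||h|^s\bigr\|_{q/s,r/s}^{1/s}\le C^yB^{x-y}A^{1-x}.
\end{equation}
Thus the term of $D_p$ is at most $xy\,\gamma^y\beta^{x-y}\alpha^{1-x}$. For the term of $C_p$ let $z=p/(qr)=pxy/4$. By \eqref{adm}, $z^{1/s}/s\le z\wedge\sqrt z$. Also $p^{y/2}=(zqr)^{1/r}\le4(1\vee\sqrt z)$. So this term is at most
\[
p^{-1}(z\wedge\sqrt z)\,p^{y/2}\,\gamma^y\beta^{x-y}\alpha^{1-x}\le xy\,\gamma^y\beta^{x-y}\alpha^{1-x},
\]
and \eqref{interp} follows from \eqref{upper}.

For $p>0$ define
\[
\ell(p)=\sup_{0\le\theta\le1}\theta\gamma^\theta\beta^{1-\theta},\qquad\ell^*(p)=\sup_{0\le x\le1}x^2\ell(p)^x\alpha^{1-x}.
\]
Both $\ell(p)/\sqrt p$ and $\ell^*(p)/\sqrt p$ are nondecreasing. Writing $y=\theta x$ in \eqref{interp} and using $\theta\le\theta^x$, we get $\|U\|_p\lesssim\ell^*(p)$ for $p\ge2$.

If $\Lambda=\log(e+u/v)$ and $p\le u\wedge v\Lambda$, then $p/u\lesssim e^{-\Lambda/2}$, and therefore
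\begin{equation}\label{elem}
\theta^k(p/u)^{\theta/2}\lesssim\Lambda^{-k},\qquad0\le\theta\le1,\quad k=1,2 .
\end{equation}
Take first $(p,u,v)=(u_2,u_1,v_B)$. Then $\gamma\le2t\sqrt{p/u}$ and $\beta\le t\Lambda$, so \eqref{elem} with $k=1$ gives $\ell(u_2)\lesssim t$. Take next $(p,u,v)=(u_3,u_2,v_A)$. Then $\ell(p)\lesssim t\sqrt{p/u}$ and $\alpha\le t\Lambda^2$, so \eqref{elem} with $k=2$ gives $\ell^*(u_3)\lesssim t$. Hence $\|U\|_p\le Kt\sqrt{p/u_3}$ for $2\le p\le u_3$, where we may take $K\ge1$. With $p=u_3/(eK)^2$, Markov's inequality gives $\Pr\{|U|\ge t\}\le e^{2-p}$, this being trivial when $p<2$.
\end{proof}

Both powers of the logarithm in \eqref{ben} are optimal, as two examples of Gin\'e, Lata\l a and Zinn show. Let $h_{i,j}(x,y)=xy$, and let the $Y_j$ be centered Bernoulli variables with parameter $1/n$. If the $X_i$ have the same law, then $A,B,C,D\to1$ as $n\to\infty$, and $u_3\asymp t^{1/2}\log t$ for large $t$. If $X_i=\varepsilon_i/\sqrt n$, then $A\to0$ and $B,C,D\to1$, and in the limit $u_3\asymp(t\log t)^{2/3}$. The limit of $U$ is a product of two independent centered Poisson variables in the first case, and of a normal and a centered Poisson variable in the second. The two exponents are the true orders of their logarithmic tails.

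The four parameters can nevertheless miss the size of $\|U\|_p$ by a power of $p$. Let $(a_{kl})$ be a Hadamard matrix of order $M$, extended by $a_{kl}=0$ when $kl=0$. Let each $X_i$ and $Y_j$ consist of a random sign and an independent index, which is $0$ with probability $1-1/n$ and uniform on $\{1,\dots,M\}$ otherwise. Take $h_{i,j}((\varepsilon,k),(\varepsilon',l))=\varepsilon\varepsilon'a_{kl}$ and $n\ge p$. Then $A=B=C=1$ and $D=M^{-1/2}$, so $\alpha+\beta+\gamma\asymp p^2$. On the other hand, $D_p\to0$ as $M\to\infty$ by \eqref{RT}, and all the norms in \eqref{Cp} equal 1. For large $M$, Theorem \ref{main} therefore gives $\|U\|_p\asymp p^{3/2}/\log p$. The supremum is attained, up to a constant, at $s=2$ and $q=r=2\vee\log p$.

The lower bound \eqref{lower} does not extend to all generalized $U$-statistics. If $U=\sum a_{ij}\varepsilon_i\varepsilon_j'$ with a Hadamard matrix of order $n$, then $|U|\le n^{3/2}$, while for $p=2n^2$ the triple $(2n,2n,2)$ gives $C_p\gtrsim n^2$. Theorem \ref{mom} remains two-sided in such cases.

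We finish with ordinary $U$-statistics. For a probability measure $P$, let $[g]_{q,r}$ be the norm of the integral operator with kernel $g$ from $L_{r'}(P)$ to $L_q(P)$.

\begin{corollary}\label{iid}
Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d.\ with law $P$, let $p\ge2$, and let $h\in L_p(P\otimes P)$ be symmetric and canonical. Then, with universal constants,
\[
\Bigl\|\sum_{i\ne j}h(X_i,X_j)\Bigr\|_p\asymp\sup\Bigl(\frac np\Bigr)^{\frac1q+\frac1r}\biggl\{\frac{p^2}{qr}\,[h]_{q,r}+\frac ps\Bigl(\frac p{qr}\,\bigl[|h|^s\bigr]_{q/s,\,r/s}\Bigr)^{1/s}\biggr\},
\]
where the supremum is over $2\vee p/n\le q,r\le p$ and $2\vee qr/p\le s\le q\wedge r$.
\end{corollary}

\begin{proof}
Let $(Y_j)$ be an independent copy of $(X_i)$. Averaging test functions over labels shows that $\|g\|_{q,r}=n^{1/q+1/r}[g]_{q,r}$ for kernels that do not depend on the labels. So, by Theorem \ref{main}, the right side is comparable to $\|U\|_p$, where $U=\sum_{i,j}h(X_i,Y_j)$. By decoupling (de la Pe\~na and Gin\'e, 1999, Theorem 3.1.1), the left side is comparable to $\|U'\|_p$, where $U'=\sum_{i\ne j}h(X_i,Y_j)$.

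For a permutation $\pi$, the sum over $j\ne\pi(i)$ has the law of $U'$, and its average over $\pi$ is $(1-1/n)U$. Hence $\|U\|_p\le2\|U'\|_p$. Conversely, $U'/4$ is the average over all $G\subset\{1,\dots,n\}$ of the sums over $i\in G$, $j\notin G$, and each of these is a conditional expectation of $U$. Hence $\|U'\|_p\le4\|U\|_p$.
\end{proof}

\bigskip
\centerline{\bf References}
\medskip
{\small\parindent=0pt\parskip=3pt

{\sc Adamczak, R.} (2006). Moment inequalities for $U$-statistics. {\it Ann. Probab.} {\bf 34} 2288--2314.

{\sc Adamczak, R. and Kutek, D.} (2024). Exponential inequalities and laws of the iterated logarithm for multiple Poisson--Wiener integrals and Poisson $U$-statistics. arXiv:2408.04090.

{\sc Adamczak, R. and Lata\l a, R.} (2012). Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48} 1103--1136.

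{\sc Aden-Ali, I.} (2025). On the injective norm of sums of random tensors and the moments of Gaussian chaoses. arXiv:2503.10580.

{\sc Bonnet, G. and Gusakova, A.} (2024). Concentration inequalities for Poisson $U$-statistics. arXiv:2404.16756.

{\sc Chatterjee, S. and Dembo, A.} (2016). Nonlinear large deviations. {\it Adv. Math.} {\bf 299} 396--450.

{\sc de la Pe\~na, V. and Gin\'e, E.} (1999). {\it Decoupling: From Dependence to Independence}. Springer, New York.

{\sc Fox, J. and Sudakov, B.} (2011). Dependent random choice. {\it Random Structures Algorithms} {\bf 38} 68--99.

{\sc Gin\'e, E., Lata\l a, R. and Zinn, J.} (2000). Exponential and moment inequalities for $U$-statistics. In {\it High Dimensional Probability II} 13--38. Birkh\"auser, Boston. arXiv:math/0003228.

{\sc Hahn, M. G. and Klass, M. J.} (1997). Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. {\it Ann. Probab.} {\bf 25} 1451--1470.

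{\sc Houdr\'e, C. and Reynaud-Bouret, P.} (2003). Exponential inequalities, with constants, for $U$-statistics of order two. In {\it Stochastic Inequalities and Applications} 55--69. Birkh\"auser, Basel.

{\sc Klass, M. J. and Nowicki, K.} (1997). Order of magnitude bounds for expectations of $\Delta_2$-functions of nonnegative random bilinear forms and generalized $U$-statistics. {\it Ann. Probab.} {\bf 25} 1471--1501.

{\sc Klass, M. J. and Nowicki, K.} (2007). Uniformly accurate quantile bounds via the truncated moment generating function: the symmetric case. {\it Electron. J. Probab.} {\bf 12} 1276--1298.

{\sc Kolesko, K. and Lata\l a, R.} (2015). Moment estimates for chaoses generated by symmetric random variables with logarithmically convex tails. {\it Statist. Probab. Lett.} {\bf 107} 210--214.

{\sc Lata\l a, R.} (1997). Estimation of moments of sums of independent real random variables. {\it Ann. Probab.} {\bf 25} 1502--1513.

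{\sc Lata\l a, R.} (1999). Tail and moment estimates for some types of chaos. {\it Studia Math.} {\bf 135} 39--53.

{\sc Lata\l a, R.} (2006). Estimates of moments and tails of Gaussian chaoses. {\it Ann. Probab.} {\bf 34} 2315--2331.

{\sc Ledoux, M. and Talagrand, M.} (1991). {\it Probability in Banach Spaces}. Springer, Berlin.

{\sc Meller, R.} (2019). Tail and moment estimates for a class of random chaoses of order two. {\it Studia Math.} {\bf 249} 1--32.

{\sc Meller, R.} (2026). Moment estimates for chaoses with regular moment growth. arXiv:2610.05829.

{\sc Montgomery-Smith, S. J.} (1990). The distribution of Rademacher sums. {\it Proc. Amer. Math. Soc.} {\bf 109} 517--522.

}

\end{document}
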